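\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcommand{\ve}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\title[Progressions and pair correlations]{Arithmetic progressions and the exceptional set in metric pair correlation problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S$ be an infinite set of positive integers. We show that every increasing sequence in $S$ has Poissonian pair correlations for almost all dilations if and only if $S$ does not contain arbitrarily long arithmetic progressions. This turns a conjecture of Aistleitner, Larcher and Lewko on subsequences of polynomial sequences into an equivalent Diophantine statement. We prove that conjecture for all subsequences with $\log a(N)\le N^{c/\log\log N}$. We also show that the set of $\alpha$ for which $\{\langle\alpha x^d\rangle\}$ does not have Poissonian pair correlations has Hausdorff dimension at least $1/2$ for every $d$, even among numbers of type $2+2/d$. The previous lower bound was $2/(d+1)$.
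\end{abstract}

\maketitle

\section{Introduction}

Let $\{a(x)\}_{x\ge1}$ be an increasing sequence of positive integers, and let $A_N$ be the set of its first $N$ terms. Write $\langle\cdot\rangle$ for the fractional part and $\|\cdot\|$ for the distance to the nearest integer, and put
$$
R_2([-s,s],\alpha,N)=\frac1N\,\#\Big\{1\le x\ne y\le N:\ \|\alpha(a(x)-a(y))\|\le\frac sN\Big\}.
$$
The points $\langle\alpha a(x)\rangle$ have \emph{Poissonian pair correlations} if
\begin{equation}\label{poiss}
R_2([-s,s],\alpha,N)\to2s\qquad\text{as }N\to\infty,\text{ for every }s\ge0.
\end{equation}
The sequence has the \emph{metric pair correlation property} if \eqref{poiss} holds for almost all $\alpha$. Rudnick and Sarnak \cite{rs} established this property for $a(x)=x^d$, $d\ge2$.

Aistleitner, Larcher and Lewko \cite{all} showed that the property follows from a bound $E(A_N)\ll N^{3-\ve}$ for the additive energy
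$$
E(A)=\#\{(a_1,a_2,a_3,a_4)\in A^4:\ a_1+a_2=a_3+a_4\}.
$$
Bloom and Walker \cite{bw} showed that saving a large power of $\log N$ is enough; see \cite{bm} for an explicit power. On the other hand, the property fails for the primes \cite{wa}, and the size of the energy alone does not determine whether it holds \cite{alt}. No characterization of the sequences with this property is known.

Our first result is that there is a simple characterization if the property is required of all subsequences. All progressions in this paper have nonzero common difference.

\begin{theorem}\label{th1}
Let $S$ be an infinite set of positive integers.
\begin{enumerate}
\item[(a)] If for some $k$ there is no $k$-term arithmetic progression in $S$, then every increasing sequence in $S$ has the metric pair correlation property.
\item[(b)] Otherwise, $S$ contains an increasing sequence for which \eqref{poiss} fails for every real $\alpha$.
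\end{enumerate}
\end{theorem}

In particular, a sequence without the metric pair correlation property must contain arbitrarily long arithmetic progressions. The proof of (a) is short, and its depth lies in the results we quote. It joins the theorem of Bloom and Walker to the quasipolynomial bound in Szemer\'edi's theorem from the recent preprint \cite{oai}, by an argument of Ruzsa \cite{ru}. Some input of this kind is unavoidable, since (a) implies the conjecture of Erd\H os on sets with divergent sum of reciprocals (see Section \ref{appl}). Part (b) also follows from a theorem of Larcher and Stockinger \cite{ls}. Theorems \ref{th2} and \ref{th3} below do not use \cite{oai}.

It was suggested in \cite[Section 2]{all} that every subsequence of a polynomial sequence of degree at least $2$ has the metric pair correlation property. This was proved there for subsequences of polynomial growth, and deduced from the Bombieri--Lang conjecture in degree at least $5$. For the squares it follows from \cite{bw} and an energy bound of Sanders \cite{sa}. By Theorem \ref{th1}, the conjecture holds for a polynomial exactly when its positive values do not contain arbitrarily long progressions. Unconditionally, we can treat every polynomial under a very weak growth condition.

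\begin{theorem}\label{th2}
Let $P\in\Z[x]$ have degree $d\ge2$. There is a constant $c=c(d)>0$ such that every increasing sequence of positive elements of $P(\Z)$ satisfying
$$
\log a(N)\le N^{c/\log\log N}\qquad\text{for all large }N
$$
has the metric pair correlation property.
\end{theorem}

Next we consider the set $\mathcal E_d$ of those $\alpha$ for which \eqref{poiss} fails when $a(x)=x^d$. We say that $\alpha$ is of type $\kappa$ if $|\alpha-p/r|\gg r^{-\kappa}$ for all fractions $p/r$. Rudnick and Sarnak observed that \eqref{poiss} fails if $\alpha$ is not of type $d+1$. The bounds in \cite{all} are
$$
\frac2{d+1}\le\dim_H\mathcal E_d\le\frac{d+2}{d+3},
$$
and the lower one comes from this observation. Hille \cite{hi} has recently proved \eqref{poiss} for the squares whenever $\alpha$ is of some type $\kappa<3$. Hence $\dim_H\mathcal E_2=2/3$, and one might expect the type $d+1$ and the dimension $2/(d+1)$ to be correct in general. The first expectation is false for $d\ge3$, and the second is false for $d\ge4$.

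\begin{theorem}\label{th3}
For every $d\ge2$, the numbers of type $2+2/d$ in $\mathcal E_d$ form a set of Hausdorff dimension at least $1/2$.
\end{theorem}

Thus $\dim_H\mathcal E_d$ does not tend to zero. It is conjectured that $\mathcal E_d$ contains no number which is of every type $\kappa>2$; see \cite{all,rs}. Theorem \ref{th3} shows that no single type $\kappa>2$ is sufficient for all degrees. The proof uses rational approximations whose denominators are $d$-th powers. The relevance of such denominators was noticed by Rudnick, Sarnak and Zaharescu \cite{rsz} for the higher correlations of the squares. Our dimension calculation is of the kind made by Borosh and Fraenkel \cite{bf}.

We do not prove the subsequence conjecture for all polynomials, and we have no upper bound matching Theorem \ref{th3}. The following questions remain open.

\medskip
\textbf{Problem 1:} Can the values of a nonlinear integer polynomial, such as $x^3+x$, contain arbitrarily long arithmetic progressions?

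\medskip
\textbf{Problem 2:} Is $\dim_H\mathcal E_d=1/2$ for every $d\ge3$?

\section{Applications}\label{appl}

Suppose that $P=\lambda Q^k+\mu$, where $k\ge2$, $Q\in\mathbb Q[x]$ is nonconstant, and $\lambda\ne0$ and $\mu$ are rational. This covers all quadratic polynomials, all monomials of degree at least $2$, and examples such as $x(x+1)(x+2)(x+3)$. A progression in $P(\Z)$ gives a progression of rational $k$-th powers. There is no such progression of length four: for even $k$ this is the theorem of Fermat and Euler, and for odd $k$ it follows from the theorem of Darmon and Merel \cite{dm}. So the subsequence conjecture holds for these polynomials without any growth condition.

For general $P$, Theorem \ref{th1} shows that the conjecture follows from the Bombieri--Lang conjecture in every degree, including $3$ and $4$. Indeed, a progression of length $L$ and difference $b$ in $P(\Z)$ gives $L-3$ integer points, with distinct values of $t$, on the curve
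$$
P(x_i)=t+ib\qquad(0\le i\le3).
$$
For all but finitely many $b$ this curve is irreducible, by Lemma \ref{disj} below. The Riemann--Hurwitz formula then gives $2g-2=d^3(3d-5)>0$, so $L$ is bounded by \cite{chm}. For each of the remaining $b$ the length is bounded because an interval of length $X\ge1$ contains $O_P(X^{1/2})$ values of $P$.

We next explain why Theorem \ref{th1} contains the conjecture of Erd\H os. The argument is a form of those of Bourgain \cite[Appendix]{all} and Walker \cite{wa}. Suppose that $\sum1/a(x)=\infty$. By Khintchine's theorem, for almost all $\alpha$ there are infinitely many $q$ with $\|q\alpha\|\le1/(4a(4q))$. For $N=4q$, the first $N$ points lie in $q$ arcs of length $1/N$. Cauchy's inequality gives
$$
R_2([-1,1],\alpha,N)\ge N/q-1=3.
$$
So \eqref{poiss} fails almost everywhere, and by Theorem \ref{th1}(a) the sequence contains arbitrarily long progressions.

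Finally, the mechanism behind Theorem \ref{th3} affects the triple correlations even for badly approximable numbers. The number $\alpha=\sum_{k\ge0}2^{-2^k}$ has bounded partial quotients \cite{sh}. For $Q=2^{2^k}$ there is an integer $a$ with $0<\alpha-a/Q\le2Q^{-2}$. Let $q\le2Q^{1/d}$ be a power of $2$ with $Q\mid q^d$, and let $N=\lfloor(Q^2/2)^{1/(d+1)}\rfloor$. Every multiple $x\le N$ of $q$ has $\langle\alpha x^d\rangle\le1/N$, and there are $\gg N^{(d-1)/(2d)}$ such multiples. For $d\ge4$ the exponent exceeds $1/3$, so the triple correlation sums are unbounded. For positive results on large sets of badly approximable numbers, see \cite{lrt}.

\section{Preliminary results}\label{prelim}

We pass from energy to pair correlations by the following result \cite[Theorem 6]{bw}.

\begin{lemma}\label{bw}
There is an absolute constant $C_0$ such that every increasing sequence of positive integers with $E(A_N)\ll N^3(\log N)^{-C_0}$ has the metric pair correlation property.
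\end{lemma}

Let $r_k(M)$ be the largest size of a subset of $\{1,\dots,M\}$ without a $k$-term progression. The next result is due to Kelley and Meka \cite{km} for $k=3$, and is the main theorem of \cite{oai} in general. For Theorem \ref{th1} it would be enough to know that $r_k(M)\ll_{k,B}M(\log M)^{-B}$ for every $B$.

\begin{lemma}\label{sz}
For every $k\ge3$ there are $c_k,\ve_k>0$ such that
$$
r_k(M)\ll_kM\exp\big(-c_k(\log M)^{\ve_k}\big).
$$
\end{lemma}

We also use Gallagher's larger sieve \cite{ga}.

\begin{lemma}\label{sieve}
Let $\mathcal Q$ be a finite set of primes. Suppose that $B\subset\{1,\dots,H\}$ meets at most $\nu(p)$ residue classes modulo each $p\in\mathcal Q$. Then
$$
|B|\le\frac{\sum_{p\in\mathcal Q}\log p-\log H}{\sum_{p\in\mathcal Q}(\log p)/\nu(p)-\log H},
$$
provided that the denominator is positive.
\end{lemma}

For $P\in\Z[x]$ of degree $d\ge2$, let $\delta(t)$ be the discriminant of $P(x)-t$ as a polynomial in $x$. Its roots are the critical values of $P$. Put
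$$
\Delta(b)=\operatorname{Res}_t\big(\delta(t),\delta(t+b)\big).
$$
This is a nonzero integer polynomial of degree at most $d^2$, whose roots are the differences of critical values. The same descriptions hold modulo every sufficiently large prime. The following observation is standard.

\begin{lemma}\label{disj}
Let $\Omega$ be an algebraically closed field whose characteristic is zero or sufficiently large in terms of $P$. Let $b_1,\dots,b_j\in\Omega$ satisfy $\Delta(b_i-b_l)\ne0$ for $i\ne l$. Then the splitting fields $L_i$ of $P(x)-t-b_i$ are linearly disjoint over $\Omega(t)$.
\end{lemma}

\begin{proof}
The finite branch points of $L_i$ are the roots of $\delta(t+b_i)$, and these sets are pairwise disjoint. Hence $L_i\cap(L_1\cdots L_{i-1})$ is unramified away from infinity. It is a Galois extension of degree dividing $d!$, so it is tame, and the Riemann--Hurwitz formula shows that it equals $\Omega(t)$. As the $L_i$ are Galois extensions, the lemma follows by induction.
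\end{proof}

\section{The energy estimates}\label{energy}

We begin with sets that have no long progressions.

\begin{lemma}\label{en1}
If $A$ is a set of $N$ integers without a $k$-term progression, then
$$
E(A)\ll_kN^3\exp\big(-c_k'(\log N)^{\ve_k}\big)
$$
for some $c_k'>0$.
\end{lemma}

\begin{proof}
The tools used here can be found in \cite{tv}. Write $E(A)=N^3/K$. The Balog--Szemer\'edi--Gowers theorem gives $A'\subset A$ with
$$
|A'|\gg NK^{-C},\qquad|A'-A'|\ll K^C|A'|,
$$
where $C$ is absolute. We may assume that $|A'|\ge N^{1/2}$, since otherwise $K\gg N^{1/(2C)}$. By the Pl\"unnecke--Ruzsa inequality, the integer $M=5|2A'-2A'|$ satisfies
$$
N^{1/2}\le M\ll K^{4C}|A'|.
$$

By Ruzsa's model lemma, some subset of $A'$ of size at least $|A'|/2$ is Freiman isomorphic of order $2$ to a set $B\subset\Z/M\Z$. Such an isomorphism and its inverse preserve the equations $u_{i-1}+u_{i+1}=2u_i$. Therefore the representatives of $B$ in $\{1,\dots,M\}$ contain no $k$-term progression. It follows that
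$$
K^{-4C}\ll|B|/M\le r_k(M)/M,
$$
and Lemma \ref{sz} completes the proof.
\end{proof}

For the values of a general polynomial we sieve an intersection of many translates. Similar uses of the larger sieve for sumsets in the squares appear in the work of Gyarmati \cite{gy}. In the rest of this section, implied constants may depend on $P$. We take $H$ to be an integer which is large in terms of $P$, and set
$$
j=\lceil2d\log\log H\rceil,\qquad Z=(2d)^{10j}.
$$

\begin{lemma}\label{inter}
Let $b_1,\dots,b_j\in[-H,H]$ be integers with $\Delta(b_i-b_l)\ne0$ for $i\ne l$. Then
$$
\#\{1\le t\le H:\ t+b_i\in P(\Z)\text{ for }1\le i\le j\}\ll Z.
$$
\end{lemma}

\begin{proof}
Choose an absolutely irreducible factor $\Phi(x,y)$ of $(P(x)-P(y))/(x-y)$, defined over a Galois number field $F$. Let $\mathcal Q$ be the set of primes $p\in(Z,2Z]$ which split completely in $F$ and divide none of the integers $\Delta(b_i-b_l)$, $i\ne l$. The last condition removes primes whose logarithms have sum $O(j^2\log H)=o(Z)$. So the prime ideal theorem gives
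\begin{equation}\label{primes}
\sum_{p\in\mathcal Q}\log p\asymp Z.
\end{equation}

Fix $p\in\mathcal Q$ and reduce $\Phi$ modulo a prime of $F$ above $p$. Since $p$ is large, the reduction is an absolutely irreducible polynomial over $\F_p$. For $t\in\F_p$ put
\begin{align*}
n(t)&=\#\{x\in\F_p:\ P(x)=t\},\\
m(t)&=\#\{(x,y)\in\F_p^2:\ P(x)=t,\ \Phi(x,y)=0\}.
\end{align*}
If $t$ is not a critical value, then every pair counted by $m(t)$ has $P(y)=t$ and $y\ne x$. Thus $m(t)\le n(t)(n(t)-1)$. As $n(t)\le d$, for these $t$ we obtain
\begin{equation}\label{major}
\mathbf 1_{P(\F_p)}(t)\le n(t)-m(t)/d.
\end{equation}

Let $U$ be the affine line with the roots of $\prod_i\delta(t+b_i)$ removed. For $I\subset\{1,\dots,j\}$ let $C_I$ be the curve
$$
t\in U,\qquad P(x_i)=t+b_i\quad(1\le i\le j),\qquad\Phi(x_i,y_i)=0\quad(i\in I).
$$
It is a fibre product of $j$ absolutely irreducible unramified covers of $U$, and the function field of the $i$-th cover embeds in $L_i$. By Lemma \ref{disj}, $C_I$ is absolutely irreducible. Its degree over $U$ is at most $d^{2j}$, and its smooth completion is tamely ramified over at most $jd$ points. So its genus and the number of its missing points are $O(jd^{2j})$. Weil's theorem gives
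$$
\#C_I(\F_p)=p+O(jd^{2j}\sqrt p).
$$

We multiply the inequalities \eqref{major} at the points $t+b_i$ and sum over $t\in U(\F_p)$. This shows that the set in the lemma meets at most
$$
jd+\sum_I(-1/d)^{|I|}\,\#C_I(\F_p)=p(1-1/d)^j+O(j2^jd^{2j}\sqrt p)
$$
classes modulo $p$. By the choice of $Z$, this is at most $\nu(p)=2p(1-1/d)^j$. From \eqref{primes},
$$
\sum_{p\in\mathcal Q}\frac{\log p}{\nu(p)}\gg(1-1/d)^{-j}\ge(\log H)^2.
$$
The assertion now follows from Lemma \ref{sieve}.
\end{proof}

\begin{lemma}\label{en2}
If $A\subset P(\Z)\cap[1,H]$ has $N$ elements, then
$$
E(A)\ll N^3\exp\Big(-\frac{\log N}{3d\log\log H}\Big).
$$
\end{lemma}

\begin{proof}
Write $E(A)=N^3/K$ and $r(b)=|A\cap(A-b)|$, and let
$$
D=\{b:\ r(b)\ge N/(2K)\}.
$$
We have $\sum r(b)=N^2$ and $\sum r(b)^2=N^3/K$. Hence $D$ contributes at least half of the second sum, and $|D|\ge N/(2K)$.

Choose $b_1,\dots,b_j$ independently and uniformly from $D$, and put
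$$
B=\{t\in A:\ t+b_i\in A\text{ for }1\le i\le j\}.
$$
Let $u(t)$ be the proportion of $b\in D$ with $t+b\in A$. The mean of $u$ over $A$ is at least $1/(2K)$, so convexity gives
$$
\mathbb E|B|=\sum_{t\in A}u(t)^j\ge N(2K)^{-j}.
$$

The probability that $\Delta(b_i-b_l)=0$ for some $i\ne l$ is at most $j^2d^2/|D|$. In that event we use $|B|\le N$, and otherwise we use Lemma \ref{inter}. This yields
$$
N(2K)^{-j}\ll Kj^2+Z\ll KZ.
$$
Since $(2^jZ)^{1/(j+1)}\ll1$, we conclude that $K\gg N^{1/(j+1)}$. Finally, $j+1\le3d\log\log H$.
\end{proof}

\section{Proof of Theorems \ref{th1} and \ref{th2}}

Part (a) of Theorem \ref{th1} follows by applying Lemma \ref{en1} to $A_N$ and then using Lemma \ref{bw}.

For part (b), choose progressions $B_1,B_2,\dots$ in $S$, each lying to the right of the previous one. We require their lengths $L_i$ to be even and to satisfy $L_i\ge L_1+\dots+L_{i-1}$. Let $\{a(x)\}$ enumerate their union, and suppose that \eqref{poiss} holds for some $\alpha$. Since $R_2$ is monotone in $s$ and the limit is continuous, the convergence is uniform on $0\le s\le4$.

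Let $N=L_1+\dots+L_i$, and let $b$ be the common difference of $B_i$. By Dirichlet's theorem there is an integer $1\le h\le L_i/2$ with $\|hb\alpha\|\le2/L_i\le4/N$. The number of ordered pairs in $B_i$ with difference $\pm hb$ is $2(L_i-h)\ge N/2$. So $R_2([-s,s],\alpha,N)$ either is at least $1/2$ at $s=0$, or has a jump of size at least $1/2$ in $(0,4]$. This holds for every $i$, which contradicts uniform convergence. Theorem \ref{th1} is proved.

For Theorem \ref{th2} we apply Lemma \ref{en2} with $H=a(N)$. The hypothesis gives $\log\log H\le c\log N/\log\log N$, and hence
$$
E(A_N)\ll N^3(\log N)^{-1/(3dc)}.
$$
With $c=1/(3dC_0)$, Lemma \ref{bw} completes the proof.

\section{Proof of the Hausdorff estimate}

In this section implied constants may depend on $d$. Put
$$
\sigma=2+2/d,\qquad\eta=4^{-d-1}.
$$
Suppose that
\begin{equation}\label{approx}
0\le\alpha-\frac a{q^d}\le\eta q^{-2d-2}
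\end{equation}
for some integers $a$ and $q\ge1$, and let $N=4q^2$. Each of the $4q$ multiples $x\le N$ of $q$ satisfies $\langle\alpha x^d\rangle\le\eta q^{-2d-2}N^d=1/N$. Therefore
$$
R_2([-1,1],\alpha,N)\ge\frac{4q(4q-1)}{4q^2}\ge3.
$$
So $\alpha\in\mathcal E_d$ if \eqref{approx} holds for infinitely many $q$. We will construct a Cantor set of such numbers while controlling all their other rational approximations.

Let $R_0$ be large in terms of $d$. A pair $(I,R)$, consisting of a closed interval $I\subset[0,1]$ and a number $R\ge R_0$, is called \emph{admissible} if $R^2|I|\ge1$ and
\begin{equation}\label{adm}
\Big|\xi-\frac pr\Big|\ge\frac\eta2r^{-\sigma}\qquad\text{for all }\xi\in I,\ p\in\Z,\ R_0<r\le R.
\end{equation}
In particular $([0,1],R_0)$ is admissible.

\begin{lemma}\label{child}
Let $(I,R)$ be admissible, let $q$ be a prime which is large in terms of $I$ and $R$, and put $Q=q^d$. There are at least $Q|I|/6$ integers $a$, not divisible by $q$, for which
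$$
J=\Big[\frac aQ+\frac\eta2Q^{-\sigma},\ \frac aQ+\eta Q^{-\sigma}\Big]
$$
is contained in $I$ and $(J,Q^{\sigma-1})$ is admissible.
\end{lemma}

\begin{proof}
There are at least $Q|I|/4$ integers $a$ with $q\nmid a$ and $a/Q$ in the middle third of $I$. We discard those for which
\begin{equation}\label{bad}
|a/Q-p/r|<r^{-\sigma}\qquad\text{for some }p\in\Z,\ R<r<Q.
\end{equation}

First consider $T<r\le2T$, where $T=2^iR\le Q^{1/3}$ and $i\ge0$. Since $R^{-\sigma}\le|I|/3$, the fraction $p/r$ in \eqref{bad} lies in $I$. Distinct fractions with these denominators are at least $(2T)^{-2}$ apart, so there are at most $4T^2|I|+1\le5T^2|I|$ of them. As $\sigma\le3$, each excludes at most $2QT^{-\sigma}+1\le3QT^{-\sigma}$ values of $a$. The sum over $T$ is $O(Q|I|R^{-2/d})$, which is at most $Q|I|/24$ by the choice of $R_0$.

Next let $Q^{1/3}<r<Q$. Then \eqref{bad} gives $ar\equiv h\pmod Q$ with $|h|<Qr^{1-\sigma}$. Here $h\ne0$, because $a$ is coprime to $Q$. If $g=\gcd(r,Q)$, there are at most $2Qr^{1-\sigma}/g$ possible values of $h$, and each gives at most $g$ classes $a$ modulo $Q$. Summing over $r$, we discard $O(Q^{1-2/(3d)})$ values. For large $q$ this too is at most $Q|I|/24$.

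At least $Q|I|/6$ values of $a$ remain. For these, $J\subset I$ and $Q^{2\sigma-2}|J|\ge1$ when $q$ is large. It remains to check \eqref{adm} for $\xi\in J$. For $r\le R$ it is inherited from $I$. For $R<r<Q$ we have
$$
|\xi-p/r|\ge r^{-\sigma}-\eta Q^{-\sigma}\ge(1-\eta)r^{-\sigma}.
$$
Finally let $Q\le r\le Q^{\sigma-1}$. If $p/r=a/Q$, then \eqref{adm} holds by the definition of $J$. Otherwise
$$
|\xi-p/r|\ge\frac1{rQ}-\eta Q^{-\sigma}\ge\frac{1-\eta}{rQ}\ge(1-\eta)r^{-2}.
$$
This proves the lemma.
\end{proof}

We start with $[0,1]$ at level $0$, and choose a rapidly increasing sequence $X_1,X_2,\dots$. The children of an interval $I$ of level $k-1$ are the intervals supplied by Lemma \ref{child} for all primes $q\in(X_k,2X_k]$. Let $\pi_k$ be the number of these primes. Then $I$ has at least $\pi_kX_k^d|I|/6$ children, each of length $\asymp X_k^{-2d-2}$. The fractions $a/q^d$ are reduced, so any two of them are at least $(2X_k)^{-2d}$ apart. The gaps between intervals of level $k$ are therefore at least
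$$
g_k=\tfrac12(2X_k)^{-2d}.
$$

Let $\mathcal C$ be the resulting Cantor set. Every point of $\mathcal C$ satisfies \eqref{approx} for infinitely many $q$. It also satisfies \eqref{adm} for all $r>R_0$, so it is of type $\sigma$. We must show that $\dim_H\mathcal C\ge1/2$.

Define a probability measure $\mu$ on $\mathcal C$ by dividing the mass of each interval equally among its children. We choose $X_k$ so large that $|I|^{-1}\le\log X_k$ for every $I$ of level $k-1$. Since $\pi_k\gg X_k/\log X_k$, every interval $J$ of level $k$ satisfies
\begin{equation}\label{mass}
\mu(J)\ll X_k^{-d-1}(\log X_k)^2\ll_\ve|J|^{1/2-\ve}
\end{equation}
for any fixed $0<\ve<1/2$.

Let $V$ be an interval of sufficiently small length $\rho$, and choose $k$ with
$$
X_k^{-2d-2}\le\rho<X_{k-1}^{-2d-2}.
$$
If $\rho<g_k$, then $V$ meets at most one interval of level $k$, and \eqref{mass} gives $\mu(V)\ll_\ve\rho^{1/2-\ve}$.

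Now suppose that $\rho\ge g_k$. As $\rho<g_{k-1}$, the interval $V$ meets at most one interval $I$ of level $k-1$. It meets $O(\pi_k(\rho X_k^d+1))$ children of $I$. Consequently
$$
\mu(V)\ll\frac{\mu(I)}{|I|}\big(\rho+X_k^{-d}\big)\ll_\ve\rho|I|^{-1/2-\ve}+X_k^{-d}\log X_k\ll_\ve\rho^{1/2-\ve},
$$
where we used $\rho\ll|I|$ and $\rho\gg X_k^{-2d}$.

The mass distribution principle gives $\dim_H\mathcal C\ge1/2-\ve$. Letting $\ve\to0$ proves Theorem \ref{th3}.

\end{document}
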